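\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.9cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{bthm}{Theorem}
\newtheorem{bcor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\def\P{\mathbb P}\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\C{\mathbb C}
\def\O{\mathcal O}\def\E{\mathcal E}\def\F{\mathcal F}\def\G{\mathcal G}
\def\N{\mathcal N}\def\K{\mathcal K}\def\M{\mathcal M}\def\B{\mathcal B}
\def\U{\mathcal U}\def\S{\mathcal S}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\codim}{codim}

\title{On the classification of non-big Ulrich vector bundles in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

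\begin{abstract}
We classify non-big $0$-regular vector bundles on smooth varieties of Picard number one. They exist only on linear spaces and on quadrics of dimension $3,4,5,6$ or $10$. Any smooth variety with a non-big Ulrich bundle has a canonical fibration in Fano manifolds. We determine its general fiber and the restriction of the bundle, in every dimension, rank and Picard number, provided that this fiber is cut out by linear equations in codimension two.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subseteq\P^N$ be a smooth irreducible complex variety of dimension $n\ge1$ and let $\E$ be a vector bundle of rank $r$ on $X$. One calls $\E$ \emph{Ulrich} if $\E(-1),\dots,\E(-n)$ have no cohomology, and \emph{$0$-regular} if $H^i(\E(-i))=0$ for $i\ge1$. Ulrich bundles are $0$-regular, hence globally generated, and one would like to know which of them fail to be big.

This can only happen if $X$ is covered by linear spaces \cite{lo,ls}. The problem was solved for $n\le3$ in \cite{lm} and, almost completely, for $n=4$ in \cite{lms1}, by going through the cases of adjunction theory. Quadrics and bundles of small numerical dimension were treated in \cite{lms2}. Recently Lopez and Takahashi \cite{lt} proved that, if $\rho(X)=1$, a non-big Ulrich bundle exists only on linear spaces and quadrics.

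For higher Picard number one is led to restrict $\E$ to the fibers of a fibration, where it is in general no longer Ulrich. What is needed is therefore the classification for $0$-regular bundles. This is our first result. We denote by $k=n+r-1-\nu(\E)$ the defect of the numerical dimension, by $\S,\S',\S''$ the spinor bundles on a quadric, twisted so as to be Ulrich, and by $\mathcal C$ a Cayley bundle on $Q_5$ \cite{o}. On $Q_6$ we denote by $\K$ the kernel of a surjection from $\S'(1)$ or $\S''(1)$ onto $\O(2)$.

\begin{bthm}\label{A}
Let $X\subseteq\P^N$ be a smooth irreducible variety with $\rho(X)=1$. A vector bundle $\E$ on $X$ is $0$-regular and not big if and only if $X$ is a linear space or a quadric and $\E$ is the quotient, by a trivial subbundle (possibly zero), of one of the following bundles, where $j\ge0$:
$$\begin{array}{|c|l|l|c|}\hline
&X&\text{bundle}&k\\ \hline
\rm(i)&\P^n&T_{\P^n}(-1)^{\oplus a}\oplus\O^{\oplus j},\ 0\le a\le n-1&n-a\\
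\rm(ii)&\P^n,\ n\ge3&\Omega_{\P^n}(2)\oplus\O^{\oplus j}&1\\
\rm(iii)&\P^n,\ n\ge5\text{ odd}&\Lambda^2(T_{\P^n}(-1))\oplus\O^{\oplus j}&1\\
\rm(iv1)&Q_3,\ Q_5&\S&1,\ 2\\
\rm(iv2)&Q_4,\ Q_6,\ Q_{10}&\S'\text{ or }\S''&2,\ 3,\ 1\\
\rm(iv3)&Q_4&\S'\oplus\S''&1\\
\rm(iv4)&Q_6&(\S')^{\oplus2}\text{ or }(\S'')^{\oplus2}&1\\
\rm(v)&Q_5&\mathcal C(2)&1\\
\rm(vi)&Q_6&\K&1\\ \hline
\end{array}$$
\end{bthm}

The Ulrich bundles in this list are the trivial ones and those in (iv1)--(iv4). Thus we recover the theorem of \cite{lt}, which we do not use.

We now drop the assumption on the Picard number. Call a line $L\subseteq X$ \emph{special} if $\E_{|L}$ is not ample.

\begin{bthm}\label{B}
Let $X\subseteq\P^N$ be a smooth irreducible variety and let $\E$ be an Ulrich bundle, or any $0$-regular bundle, on $X$. Then $\E$ is not big if and only if there are a dense open subset $X^\circ\subseteq X$ and a smooth projective morphism $f:X^\circ\to B$ whose fibers are Fano manifolds of Picard number one on which $\E$ is not big.

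One can take for $f$ the quotient by chains of special lines. For its general fiber $F$, of dimension $m$, the following are equivalent:
\begin{itemize}
\item[(a)] $(F,\E_{|F})$ is as in Theorem \ref{A};
\item[(b)] $\E_{|F}$ is $0$-regular;
\item[(c)] the scheme $X\cap\langle F\rangle$ coincides with $F$ at all points of $F$ outside a closed subset of codimension at least $3$ in $F$;
\item[(d)] $\dim\langle F\rangle\le\max\{m,2m-2\}$.
\end{itemize}
When they hold, $\nu(\E)=n+r-1-k$ with $k$ as in the table.
\end{bthm}

Every bundle in the table occurs as $\E_{|F}$ for an Ulrich bundle $\E$, see Example \ref{ex2}. Conditions (c) and (d) concern only the position of $F$ in $X$, and they are often automatic.

\begin{bcor}\label{C}
Let $X$ be a rational homogeneous space with any polarization, or a Segre product of smooth varieties of Picard number one. An Ulrich bundle on $X$ is not big if and only if its restriction to the general fiber of some elementary contraction, respectively to a general translate of some factor, is as in Theorem \ref{A}.
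\end{bcor}

We do not prove that (a)--(d) always hold, and we know no example in which they fail. So the classification remains open in exactly one situation: $F$ has codimension at least $m-1$ in its span and violates (c). Nor do we claim that $f$ extends to $X$.

The main step is to exclude a fiber $F$ of coindex at least $2$. Regularity on a curve section forces the index of $F$ to be large, and a Barth-type theorem then controls $H^4(F)$ and $H^6(F)$. The two fibrations of $\P(\E_{|F})$ give two expressions for its Chern character. Comparing them contradicts regularity on a surface section.

\section{Notation and standard facts about regular vector bundles}

We write $H$ for the hyperplane class and $\P(\E)=\operatorname{Proj}\operatorname{Sym}\E$. Let $\E$ be $0$-regular. It has a linear resolution on $\P^N$,
\begin{equation}\label{res}
\cdots\to\O(-2)^{\oplus w_2}\to\O(-1)^{\oplus w_1}\to\O^{\oplus w}\to\E\to0,
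\end{equation}
so $\P(\E)\subset\P^N\times\P^{w-1}$ is defined by equations of bidegree $(1,1)$. Hence every scheme-theoretic fiber of $\P(\E)\to\P^{w-1}$ is a linear space $\Pi\subseteq X$, as in \cite[Thm.~2]{ls}. We call these spaces \emph{$\E$-fibers}. The general one has dimension $k$, and $k\ge1$ exactly when $\E$ is not big, that is, when its top Segre number vanishes. A line is special if and only if it lies in an $\E$-fiber.

Differentiating the equations along $\Pi$, and cancelling those that cut out $\Pi$ in $\P^N$, we get a presentation
\begin{equation}\label{con}
\O_\Pi(-1)^{\oplus w'}\to\O_\Pi^{\oplus(w-1)}\to N^*_{\Pi/\P(\E)}\to0.
\end{equation}

\begin{defi}
A \emph{leaf} of $\E$ is a smooth connected subvariety $F\subseteq X$ of positive dimension, with trivial normal bundle and $\rho(F)=1$, such that $\E_{|F}$ is not big and $F$ contains every $\E$-fiber that it meets. We denote by $\Delta(F)$ the set of points of $F$ where the scheme $X\cap\langle F\rangle$ differs from $F$.
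\end{defi}

A leaf is covered by lines, so it is a Fano manifold with $\Pic(F)=\Z H$.

\begin{lemma}\label{leaf}
If $\E$ is not big, the general fiber $F$ of the quotient by chains of special lines is a leaf.
\end{lemma}
\begin{proof}
Special lines form a proper covering family. By \cite[IV.4.16]{k} the quotient is a proper morphism on a dense open subset of $X$, and its fibers there are equivalence classes. So $F$ is smooth, has trivial normal bundle and is a union of $\E$-fibers. Each of these contains a limit of lines lying in general $\E$-fibers of $F$. Therefore all special lines of $F$ are numerically equivalent, in $\P(\E_{|F})$ and in $F$. Now $\rho(F)=1$ by \cite[IV.3.13.3]{k}.
\end{proof}

The next lemma restricts \eqref{res} to a linear space, a method taken from \cite{eghp}.

\begin{lemma}\label{reg}
Let $F$ be a leaf of dimension $m$.
\begin{itemize}
\item[(i)] $\dim\Delta(F)<\codim_{\langle F\rangle}F$.
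\item[(ii)] Let $G=F\cap\Lambda$ be a transversal section of positive dimension by a linear space $\Lambda\subseteq\langle F\rangle$. If $G\cap\Delta(F)=\emptyset$, then $\E_{|G}$ is $0$-regular.
\end{itemize}
\end{lemma}
\begin{proof}
The set $\Delta(F)$ is the locus where $N_{F/X}=\O_F^{\oplus(n-m)}\to N_{\langle F\rangle/\P^N|F}$ is not injective. Let $D\subseteq\P^{n-m-1}\times F$ be the union of the projectivized kernels. On $D$ the ample bundle $\O(1)\boxtimes N_{F/\langle F\rangle}$ has a nowhere vanishing section. Its top Chern class is positive on subvarieties of dimension equal to its rank \cite[Cor.~8.2.2]{la}, and (i) follows.

For (ii), let $K$ be the restriction to $\Lambda$ of the resolution in \eqref{res}. Then $\mathbb H^i(K(t))=0$ for $i\ge1$ and $i+t\ge0$. Since $G$ is a connected component of the scheme $X\cap\Lambda$, the complex $K$ has a direct summand supported on $G$. Its homology sheaves are $\E_{|G}\otimes\Lambda^j\mathcal X$, where the excess conormal bundle $\mathcal X$ is the kernel of a surjection $\O_G(-1)^{\oplus q}\to\O_G^{\oplus(n-m)}$. In particular $\Lambda^j\mathcal X$ has a right resolution whose $l$-th term, $0\le l\le j$, is a sum of copies of $\O_G(l-j)$.

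Suppose that $\E_{|G}$ is $(d+1)$-regular for some $d\ge0$. The resolution gives $H^{i+j+1}(\E_{|G}\otimes\Lambda^j\mathcal X(d-i))=0$ for $i,j\ge1$. By the hypercohomology spectral sequence, $H^i(\E_{|G}(d-i))$ is then a quotient of $\mathbb H^i(K(d-i))=0$. Thus $\E_{|G}$ is $d$-regular, and we conclude by descending induction.
\end{proof}

We also need two elementary facts.

\begin{lemma}\label{split}
Let $0\to\M\to\O^{\oplus q}\to\mathcal V\to0$ be an exact sequence of sheaves on $\P^s$, $s\ge2$, with $\M$ locally free and $\M(1)$ globally generated. Then $\ch_2(\mathcal V)+\frac12c_1(\mathcal V)\ge0$. If equality holds, $\M$ is a sum of copies of $\O(-1)$ and $\O$.
\end{lemma}
\begin{proof}
On a general plane $P$ we have $H^0(\M_{|P}(-1))=H^2(\M_{|P}(-1))=0$, so by Riemann--Roch the number in question is $h^1(\M_{|P}(-1))$. On a general line the summands of $\M$ have degree $0$ or $-1$. Hence $H^1(\M_{|P}(t-1))\to H^1(\M_{|P}(t))$ is injective for $t\le-1$ and surjective for $t\ge0$. In case of equality $H^1_*(\M_{|P})=0$, and $\M$ splits by Horrocks' criterion \cite[I.2.3]{oss}.
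\end{proof}

\begin{lemma}[cf.~\cite{mos}]\label{two}
Let $c_1>0$ and $c_2$ be rational numbers and write $(1-c_1t+c_2t^2)^{-1}=\sum s_jt^j$. If $s_j\ge0$ for $j<m$ and $s_m=0$, then $(m,c_1^2/c_2)$ is $(2,1)$, $(3,2)$ or $(5,3)$.
\end{lemma}
\begin{proof}
The roots of $x^2-c_1x+c_2$ cannot be real. If their arguments are $\pm\vartheta$, with $0<\vartheta<\pi/2$, then $s_j$ has the sign of $\sin((j+1)\vartheta)$. So $\vartheta=\pi/(m+1)$, while $c_1^2/c_2=4\cos^2\vartheta$ is rational.
\end{proof}

\section{Cohomology of Fano manifolds covered by lines}

Cohomology has rational coefficients unless otherwise stated. We start with a version of Barth's theorem in the spirit of \cite{og}, proved by Deligne's join construction \cite{fl}.

\begin{lemma}\label{barth}
Let $C\subseteq\P^q$ be a nonempty closed subset, locally defined by $c$ equations. Then $H^i(\P^q,C)=0$ for $i\le q-2c+1$.
\end{lemma}
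\begin{proof}
Let $\widetilde C\subset\P^{2q+1}$ be the set of points $[u:v]$ with $u,v\ne0$ and $[u],[v]\in C$. It is a $\C^*$-bundle over $C\times C$ with Euler class $H_1-H_2$. It is locally defined by $2c$ equations, so $\Q_{\widetilde C}[2q+1-2c]$ lies in nonnegative perverse degrees, and so does its direct image $K$ on $\P^{2q+1}$ \cite[4.1]{bbd}. The linear space $\{u=v\}$ meets the closure of $\widetilde C$ only in the diagonal $C\subset\widetilde C$. Its complement is a union of $q+1$ affine spaces, so by Artin's vanishing $K$ has no compactly supported cohomology there in degrees less than $-q$. Hence $H^i(\widetilde C)\to H^i(C)$ is injective for $i\le q-2c$.

For $\alpha\in H^i(C)$ in this range, the Gysin sequence now shows that $\alpha\otimes1-1\otimes\alpha$ is divisible by $H_1-H_2$. So $\alpha$ is constant if $i=0$ and divisible by $H$ if $i>0$. By induction $H^i(\P^q)\to H^i(C)$ is onto for $i\le q-2c$. It is injective for $i\le q-2c+1$ because $\dim C\ge q-c$.
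\end{proof}

\begin{lemma}\label{chain}
Let $V\subseteq\P^N$ be smooth with $\rho(V)=1$, and let $\U\to T$ be a projective family of lines covering $V$. If $\alpha\in H^i(V)$, $i>0$, and its pull-back to $\U$ comes from $T$, then $\alpha=0$.
\end{lemma}
\begin{proof}
Since $\rho(V)=1$, the quotient by chains of these lines is a point. So, for some length, the projective variety of chains starting at a fixed point surjects onto $V$ by the end point. Consecutive vertices of the chain give the same pull-back of $\alpha$, and the first one gives $0$. A surjective projective morphism onto $V$ is injective on cohomology.
\end{proof}

\begin{prop}\label{coh}
Let $V\subseteq\P^N$ be smooth and covered by lines, with $\Pic(V)=\Z H$ and $-K_V=(p+2)H$. Set $c=\dim V-1-p$.
\begin{itemize}
\item[(i)] If $p\ge c+2$, then $H^4(V)=\Q H^2$, and integral classes are integral multiples of $H^2$.
\item[(ii)] If $p\ge c+4$, then $H^6(V)=\Q H^3$.
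\end{itemize}
\end{prop}
\begin{proof}
Let $\U\to T$ be the family of all lines in $V$. It embeds in the bundle $\mathcal P$ of tangent directions of $V$, and its fiber over $x$ is the scheme $C_x\subseteq\P^{p+c}$ of lines through $x$. At a line $L$, this scheme is defined by $h^1(N_L(-1))$ equations in $h^0(N_L(-1))$ variables \cite[I.2, II.1]{k}, and $\chi(N_L(-1))=p$. So for every $x$ it is locally defined in $\P^{p+c}$ by $c$ equations. Lemma \ref{barth} and the Leray spectral sequence give
\begin{equation}\label{iso}
H^i(\mathcal P)\cong H^i(\U)\quad\text{for }i\le p-c.
\end{equation}
Let $u,v$ be the Chern classes of the universal rank two bundle on $T$, so that $H^2=uH-v$ on $\U$. Each class $\alpha$ on $\U$ is uniquely $\alpha_0+H\alpha_1$ with $\alpha_i\in H^*(T)$. We have $(H^2)_1=u$ and $(H^3)_1=u^2-v$.

(i) By \eqref{iso}, $H^2(T)=\Q u$. If $\alpha\in H^4(V)$ and $\alpha_1=\lambda u$, then $\alpha=\lambda H^2$ by Lemma \ref{chain}. For general $x$ the variety $C_x$ is smooth, so $H^2(C_x,\Z)=\Z u$ by the Barth--Larsen theorem. Thus $\lambda\in\Z$ if $\alpha$ is integral.

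(ii) Now \eqref{iso} and (i) show that $u^2$ and $v$ span $H^4(T)$. Given $\alpha\in H^6(V)$, we subtract a multiple of $H^3$ to get $\alpha_1=\lambda v$. By Lemma \ref{chain} it suffices to show that $\lambda=0$. On $\U\times_T\U$, with primes for the second factor,
$$\alpha-\alpha'=\lambda(H-H')v=\lambda HH'(H-H').$$
Hence on the space of chains $(x,x',x'')$ of two lines with $x$ fixed we have $\alpha''=-\lambda H'H''(H'-H'')$. Let $x''$ move on a line through $x$. The cones of lines with vertices $x$ and $x''$ meet, so they meet in dimension at least $2(p+1)-\dim V\ge2$. We get a threefold of chains on which $x''$ moves on the line and $H'^2H''>0$. On it $\alpha''=0$ and $H''^2=0$, so $\lambda=0$.
\end{proof}

\section{Non-big vector bundles on a leaf}

Let $F$ be a leaf of dimension $m$ and set $E=\E_{|F}$. Define $a$ and the coindex $c$ by
$$c_1(E)=aH,\qquad -K_F=(m+1-c)H.$$
Let $\pi:Z=\P(E)\to F$ have tautological class $\xi$, let $h=\pi^*H$, and let $\varphi:Z\to Y$ be the Stein factorization of $Z\to\P^{w-1}$. Its general fiber is a $\P^k$, so adjunction gives
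$$-K_Z=r\xi+(k+1)h,\qquad m=a+c+k.$$
We set $P_x=\varphi(\pi^{-1}(x))\cong\P^{r-1}$ and $\theta=\ch(T_F)+\ch(E^*)$, with graded pieces $\theta_i$. Note that
\begin{equation}\label{tz}
\ch(T_Z)=\ch(T_F)+\ch(E^*)e^\xi-1.
\end{equation}

If $k\ge2$ and $m\ge4$, a general hyperplane section of $F$ is a leaf in the corresponding section of $X$. It has the same $r,a,c$, and $k$ drops by one. \emph{Until Proposition \ref{main} we assume that $k=1$ and $m\ge2$.} Then $a\ge1$, for otherwise $E$ is trivial and $k=m$. In particular $r\ge2$.

\subsection{Jumping fibers}

Let $\Pi=\P^s$ be a fiber of $\varphi$ and let $\N=N^*_{\Pi/Z}$. This bundle is globally generated, with $c_1(\N)=s-1$. As observed in \cite[Lemma 4.1]{lt}, it is not big: $\P(\N)$ maps into the projectivized tangent cone of the image of $Z$, which has smaller dimension.

For a surface $D$ mapping to $F$ with $H^2\cdot D>0$, set $\mu_D=(\theta_2\cdot D)/(H^2\cdot D)$. By \eqref{tz},
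\begin{equation}\label{onpi}
\theta_{|\Pi}=(s+1)e^H+\ch(\N^*),\qquad\text{so}\quad\mu_P=\tfrac{s+1}2+\ch_2(\N)\ \text{ for a plane }P\subseteq\Pi.
\end{equation}
If $\Pi$ is itself a plane, non-bigness gives $c_2(\N)=1$, hence $\mu_\Pi=1$.

\begin{lemma}\label{smooth}
Let $\Pi=\varphi^{-1}(y)$ be a line, or suppose that $\mu_P=1$ for a plane $P\subseteq\Pi$. Then, near $y$, the variety $Y$ is smooth and embedded in $\P^{w-1}$, and $Z\subset Y\times\P^N$ is defined by $N-1$ of the equations of bidegree $(1,1)$.
\end{lemma}
\begin{proof}
The bundle $\N$ is the quotient of $\N'=N^*_{\Pi/\P(\E)}$ by a trivial subbundle. By \eqref{con} and Lemma \ref{split}, or trivially if $s=1$, the kernel of $\O^{\oplus(w-1)}\to\N'$ is the sum of $\O(-1)^{\oplus(s-1)}$ and a trivial bundle. We obtain an exact sequence
$$0\to\O_\Pi(-1)^{\oplus(s-1)}\to\O_\Pi^{\oplus\dim Y}\to\N\to0.$$
Its middle term is generated by linear forms on $\P^{w-1}$, and its first term by the equations. Taking symmetric powers, $H^0(S^j\N)=S^j\C^{\dim Y}$ and $H^1(S^j\N)=0$. The theorem on formal functions gives the assertions on $Y$.

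Along $\Pi$, the conormal bundle of $Z$ in $Y\times\P^N$ is now $\O_\Pi(-1)^{\oplus(N-1)}$, generated by $N-1$ of the equations. These cut out $\Pi$ in $\{y\}\times\P^N$, so they define $Z$ over a neighborhood of $y$.
\end{proof}

Let $J\subset Z$ be the union of the fibers of dimension at least $2$. A divisor contained in $J$ would miss the preimage of a general curve section of $Y$. It would thus be a multiple of $\xi$ of degree zero on that curve, which is absurd. So
$$\codim_ZJ\ge2,\qquad\codim_Y\varphi(J)\ge3.$$
Over the smooth variety $Y^\circ=Y\setminus\varphi(J)$, the map $\varphi$ is the $\P^1$-bundle of $\F=\varphi_*\O(h)$. We define the integer $b$ by
$$T_\varphi=\O(2h-b\xi),\quad\text{that is, }\det\F=\O(b\xi)\text{ on }Y^\circ.$$
We have $b\ge1$, since $\det\F$ defines a nonconstant map to the Grassmannian of lines.

A general line $L$ in a general $P_x$ lies in $Y^\circ$. On $S=\varphi^{-1}(L)$ we have $\xi^2=0$, $h\xi=1$, $h^2=b$ and $\ch_2(T_Z)=\frac12(2h-b\xi)^2=0$. Hence \eqref{tz} gives
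\begin{equation}\label{mus}
\mu_S=a/b.
\end{equation}
If $b=1$, the inclusion $T_\varphi\subset\pi^*T_F$ over $Z\setminus J$ yields a nonzero map
\begin{equation}\label{psi}
\psi:\Omega_F(2)\to E.
\end{equation}
It is surjective if $J=\emptyset$. Its dual sends $y\in P_x\cap Y^\circ$ to the direction of the line $\varphi^{-1}(y)$.

\begin{lemma}\label{cod2}
If $\codim J=2$, then some fiber is a plane, or some fiber is a $\P^3$ on which $\theta_2=2H^2$ and $\theta_3=\frac43H^3$.
\end{lemma}
\begin{proof}
A component of $J$ of codimension $2$ is generically a $\P^s$-bundle over its image. For its general fiber, $\N$ is therefore an extension of a trivial bundle by a bundle of rank two. By Lemma \ref{two}, $(s,c_2(\N))$ is $(2,1)$, $(3,2)$ or $(5,16/3)$. The last is impossible, and \eqref{onpi} concludes.
\end{proof}

\subsection{Chern classes}

The bundle $\G=N_{F/\P^N}(-1)$ is globally generated and $c_1(\G)=cH$. For $D$ as above, set
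$$\eta_D=\frac{\ch_2(E)\cdot D}{H^2\cdot D},\qquad\kappa_D=\binom{c+1}2-\frac{c_2(\G)\cdot D}{H^2\cdot D}\le\binom{c+1}2.$$
From the identity
\begin{equation}\label{tf}
\ch(T_F)+1=e^H(N+1-\ch\G)
\end{equation}
we see that $\ch_2(T_F)$ has normalized degree $\frac a2+1-\kappa_D$ on $D$. Therefore
\begin{equation}\label{I}
\eta_D=\mu_D-1-\tfrac a2+\kappa_D.
\end{equation}
When $H^4(F)=\Q H^2$ we omit the subscript, and then $\mu=a/b$.

Let $C\subset\Sigma$ be general linear sections of $F$ of dimensions $1$ and $2$. Riemann--Roch gives
\begin{equation}\label{RR}
\frac{\chi(E_{|C}(-1))}{\deg F}=a-\frac{rc}2,\qquad
\frac{\chi(E_{|\Sigma}(-1))}{\deg F}=\eta_\Sigma-\frac{a(c-1)}2+\frac{r(3c^2-5c+2\kappa_\Sigma)}{24}.
\end{equation}
If $E_{|\Sigma}$ is $0$-regular, these Euler characteristics are dimensions of spaces of sections. So both are nonnegative, and the second vanishes if the first does. The second is positive if $b=1$ and $m\ge3$, because $\psi$ is nonzero on $N^*_{\Sigma/F}(2)=\O_\Sigma(1)^{\oplus(m-2)}$.

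\begin{lemma}\label{rk2}
Let $r=2$.
\begin{itemize}
\item[(i)] If $H^4(F)=\Q H^2$, then $J=\emptyset$.
\item[(ii)] If $J=\emptyset$, then $c_2(E)=\frac abH^2$ and $(m,ab)$ is $(2,1)$, $(3,2)$ or $(5,3)$.
\item[(iii)] If a fiber $\Pi$ is a plane, then $\kappa_\Pi=\binom{a+1}2$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $\pi^*c_2(E)=ah\xi-\xi^2$, so $c_2(E)\cdot S=a\ne0$. On the other hand $E_{|\Pi}\cong\O\oplus\O(a)$ for every fiber $\Pi$. This gives (i), and also (iii) by \eqref{I}. If $J=\emptyset$, the class $\pi^*(c_2(E)-\frac abH^2)=\frac abc_2(\F)-\xi^2$ comes from $Y$. Now apply Lemmas \ref{chain} and \ref{two}.
\end{proof}

Assume that $H^4(F)=\Q H^2$. Let $\Theta\subset Y^\circ$ be a complete surface, let $T=\varphi^{-1}(\Theta)$, and divide all intersection numbers on $T$ and $\Theta$ by $\xi^2\cdot\Theta$. With $\gamma=c_2(\F)\cdot\Theta$, we have on $T$
$$\xi^3=0,\quad h\xi^2=1,\quad h^2\xi=b,\quad h^3=b^2-\gamma.$$
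Since $\ch_3(T_Z)=\frac16(2h-b\xi)^3$ on $T$, formula \eqref{tz} gives
\begin{equation}\label{III}
\theta_3\cdot T=\tfrac13(b^2-4\gamma)-b\eta+\tfrac a2.
\end{equation}
We use two choices of $\Theta$. A general complete intersection surface in $Y$ has $\gamma>0$, because a general hyperplane contains some of the lines parametrized by $Y^\circ$. If $r\ge3$ and $\codim J\ge3$, a general plane in a general $P_x$ lies in $Y^\circ$. It has $\gamma=0$, because $x$ gives a trivial quotient of $\F$ on it.

\begin{lemma}\label{key}
Suppose that $r\ge3$, $m\ge3$, $H^4(F)=\Q H^2$, $H^6(F)=\Q H^3$ and $\mu\ne1$. Then
$$\eta=\tfrac\mu2-b\qquad\text{and}\qquad2\kappa=(\mu-2)(b-1).$$
\end{lemma}
\begin{proof}
We have $\theta_3=\frac43H^3$. If $\codim J=2$, this follows from Lemma \ref{cod2}, since no fiber is a plane. Otherwise it follows by subtracting the instances of \eqref{III} for the two choices of $\Theta$. Substituting in \eqref{III} gives $\eta$, and \eqref{I} gives $\kappa$.
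\end{proof}

\subsection{The coindex is at most one}

\begin{prop}\label{main}
Let $F$ be a leaf, with any $k$, such that $m\ge2$ and $\E$ is $0$-regular on a general surface section of $F$. Then $F$ is a linear space or a quadric.
\end{prop}
\begin{proof}
By the Kobayashi--Ochiai theorem it suffices to exclude $c\ge2$. Suppose that $c\ge2$. Taking hyperplane sections, we can assume that $k=1$. By \eqref{RR} and $\kappa_\Sigma\le\binom{c+1}2$,
\begin{equation}\label{R}
a\ge\frac{rc}2,\qquad\eta_\Sigma\ge\frac{a(c-1)}2-\frac{rc(c-1)}6\ge\frac{a(c-1)}6.
\end{equation}

\begin{claim}
$r\ge3$.
\end{claim}
\begin{proof}
Let $r=2$, so that $a\ge c$ and $m=a+c+1\ge5$. If $J=\emptyset$, Lemma \ref{rk2}(ii) gives $m=5$, $a=2$ and $ab=3$, which is absurd. So there is a fiber $\Pi=\P^s$ with $s\ge2$, and we argue along the lines of \cite[Lemmas 3.2 and 4.3]{lt}. There are exact sequences
$$0\to N^*_{\Pi/F}\to\N\to\O_\Pi(a)\to0,\qquad0\to\G^*_{|\Pi}(-1)\to\O_\Pi(-1)^{\oplus(N-s)}\to N^*_{\Pi/F}\to0.$$
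Since $\N$ is nef and not big, $H^0(\N(-a))=0$. Hence $H^2(\G^*_{|\Pi}(-a-1))\ne0$, that is, $H^{s-2}(K_\Pi\otimes\G(a+1))\ne0$. As $a+1>c$, Griffiths' vanishing theorem \cite[Section 7.3]{la} forces $s=2$.

Lemma \ref{rk2}(iii) now gives $c_2(\G_{|\Pi})=0$. So $\G_{|\Pi}$ has a trivial subbundle of corank one, which splits off. This means that the tangent spaces of $F$ along $\Pi$ lie in a fixed $\P^{m+1}$. By Zak's theorem on tangencies \cite[Thm.~3.4.17]{la}, $F$ is a hypersurface in its span. Then $H^4(F)=\Q H^2$, contradicting Lemma \ref{rk2}(i).
\end{proof}

We will use Fujita's classification \cite{f}: a manifold of coindex $2$ and dimension at least $6$, with very ample polarization, is a cubic, an intersection of two quadrics, or $\mathbb G(1,4)$.

\begin{claim}
$H^4(F)=\Q H^2$, and the numbers $\mu$, $\kappa$ and $e=c_2(E)/H^2$ are integers.
\end{claim}
\begin{proof}
If $c\ge3$, then $a\ge c+2$ by \eqref{R}, and Proposition \ref{coh}(i) applies with $p=a$. If $c=2$, the Lefschetz theorem applies unless $F=\mathbb G(1,4)$, in which case $a=r=3$. We exclude this case.

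The lines through $x\in F$ form $\P^1\times\P^2$. A line in the factor $\P^2$ sweeps out a plane $P_1$, and the factor $\P^1$ sweeps out a plane $P_2$, which is a maximal linear space in $F$. We have $[\Sigma]=3[P_1]+2[P_2]$, $\kappa_{P_1}=1$ and $\kappa_{P_2}=2$. Both numbers in \eqref{RR} vanish, and this reads
$$3\mu_{P_1}+2\mu_{P_2}=10.$$
The $\mu_{P_i}$ are integers, so $\mu_{P_1}$ is even and $\mu_{P_2}\ne1$. Consider the rational map $P_x\dashrightarrow\P^1\times\P^2\to\P^1$ given by $y\mapsto\varphi^{-1}(y)$. If it is constant, then $\pi_*[S]=b[P_1]$ and \eqref{mus} gives $b\mu_{P_1}=3$, which is impossible. Otherwise it has a base point $y$, and the lines through $x$ in $\varphi^{-1}(y)$ dominate $\P^1$. This fiber is then a plane of type $P_2$, so $\mu_{P_2}=1$, again a contradiction.
\end{proof}

By \eqref{I} we have $e=\binom{a+1}2+1-\mu-\kappa$. For $r=3$, the inequality given by \eqref{RR} becomes
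\begin{equation}\label{R3}
10\kappa\ge4ac-3c^2+5c-8(\mu-1),
\end{equation}
and it is strict if $b=1$. We also need an upper bound for $\kappa$. Set
$$\ell=(a+c+2)\kappa-\binom{a+2}3-\binom{c+2}3+a(\mu-1).$$
The degree three part of \eqref{tf} can be written as
\begin{equation}\label{c3}
c_3(\G)=(\tfrac23-\ell)H^3-2\theta_3-c_3(E).
\end{equation}
For $r=3$, Grothendieck's relation gives $c_3(E)\cdot T=be-a$. Since $c_3(\G)\cdot T\ge0$, we deduce from \eqref{III} that
\begin{equation}\label{up}
(b^2-\gamma)\,\ell\le2\gamma+b(a^2-3e)\qquad\text{if }r=3.
\end{equation}

\begin{claim}
$\mu\ne1$.
\end{claim}
\begin{proof}
Suppose that $a=b$. By Lemma \ref{smooth}, $Y\subset\P^{w-1}$ is smooth. Moreover the Koszul complex of the equations gives a resolution $0\to\B\to\O_Y^{\oplus(N+1)}\to\F\to0$, with $\B$ locally free and $\B(\xi)$ globally generated, and $Z\subset Y\times\P^N$ has normal bundle $\B^*(h)$. Hence
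\begin{equation}\label{both}
\ch(T_F)+\ch(E^*)e^\xi=\ch(T_Y)+(N+1-\ch\B^*)e^h.
\end{equation}
The variety $Y$ is covered by lines, with $\Pic(Y)=\Z\xi$ and $-K_Y=(r+a)\xi$, and its coindex is $c$. So Proposition \ref{coh} applies to $Y$ with $p=r+a-2$, and in particular $H^4(Y)=\Q\xi^2$.

If $r\ge4$, then $p\ge c+4$, so also $H^6(Y)=\Q\xi^3$. The classes $1,\xi,\xi^2,\xi^3$ are independent over $H^*(F)$. The coefficient of $\xi$ in the degree three part of \eqref{both} gives $\eta=-b/2$, contradicting \eqref{R}.

Let $r=3$, and take for $\Theta$ a complete intersection, so that $c_2(\F)=\gamma\xi^2$. Lemma \ref{split} on a general $P_x$ shows that $g=\binom{a+1}2-\gamma\ge0$. From \eqref{R3} and $\kappa\le\binom{c+1}2$ we get $a\le2c$. Write $\ell=(a+c+2)t$, that is, $t=\kappa-\frac16(a^2-ac+c^2+a+c)$. Then \eqref{R3} and \eqref{up} become
$$t\ge\frac{(2c-a)(5a-7c+5)}{30}\ge0,$$
$$\Big[\Big(\binom a2+g\Big)(a+c+2)-3a\Big]t+2g\le a\Big(1-\frac{c(a-c-1)}2\Big).$$
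The square bracket is positive. If $a=c+1$, then $(a,c)=(3,2)$ and $t$ is a positive integer, so the left side is at least $12$ while the right side is $3$. If $a\ge c+2$, we must have $(a,c)=(4,2)$ and $g=0$. The degree two part of \eqref{both}, restricted to $P_x$, then gives $\ch_2(T_Y)=\frac72\xi^2$. But $Y$ has dimension $8$ and is a cubic or an intersection of two quadrics, so $\ch_2(T_Y)$ is $\frac12\xi^2$ or $\frac32\xi^2$.
\end{proof}

\begin{claim}
$H^6(F)\ne\Q H^3$.
\end{claim}
\begin{proof}
Otherwise Lemma \ref{key} applies. If $b\ge2$, then \eqref{R} reads $\frac a{2b}-b\ge\frac{a(c-1)}6$. This forces $b=c=2$ and $a\ge24$, so $\kappa\ge5>\binom{c+1}2$, which is impossible. If $b=1$, then $\kappa=0$, and \eqref{RR} gives $\frac a2-1\ge\frac{a(3c-1)}{12}$. So $c=2$. But a cubic has $\kappa=3$ and an intersection of two quadrics has $\kappa=2$.
\end{proof}

By Proposition \ref{coh}(ii) we now have $a\le c+3$. If $c=2$, the Lefschetz theorem gives $a=3$. Recall that $\mu\ge2$ divides $a$.

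If $r\ge4$, then $(r,a,c)=(4,6,3)$. Both numbers in \eqref{RR} vanish, so $3\mu=24-4\kappa$. Then $4$ divides $\mu$, a contradiction.

So $r=3$, and $(a,c)$ is one of $(3,2),(5,3),(6,3),(6,4),(7,4),(8,5),(9,6)$. If $\codim J=2$, Lemma \ref{cod2} gives $\mu=2$ and a fiber $\P^3$ on which $\theta_3=\frac43H^3$ and $c_3(E)=0$. Then $\ell\le-2$ by \eqref{c3}. If $\codim J\ge3$, we apply \eqref{up} with $\Theta=P_x$. In both cases
\begin{equation}\label{last}
\ell\le\max\{0,a^2-3e\}.
\end{equation}
If $b=1$ we are in the second case. Then $h^3\cdot T=1$, so $\pi(T)$ is a linear $\P^3$, on which $E$ has Chern classes $a,e,e-a$. Schwarzenberger's condition $c_1c_2\equiv c_3\pmod2$ shows that $a$ and $e$ are even.

The remaining cases are listed below. For each we give the least $\kappa$ allowed by \eqref{R3}, using strictness and parity when $b=1$, and the corresponding values of $e$ and $\ell$.
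$$\begin{array}{|c|ccc|ccc|ccc|c|}\hline
(a,c)&\multicolumn{3}{c|}{(6,3)}&\multicolumn{3}{c|}{(6,4)}&\multicolumn{3}{c|}{(8,5)}&(9,6)\\ \hline
\mu&2&3&6&2&3&6&2&4&8&3\\
\kappa&6&5&4&6&6&4&11&9&7&13\\
e&14&14&12&14&13&12&24&24&22&30\\
\ell&6&1&8&2&8&2&18&4&6&18\\ \hline
\end{array}$$
In each column $\ell>0\ge a^2-3e$. Raising $\kappa$ by one raises $\ell$ by $a+c+2$ and $a^2-3e$ by $3$. So \eqref{last} fails in every case, and the proposition is proved.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{A}]
The listed bundles are $0$-regular and not big by Example \ref{ex1}, and the value of $k$ follows from $n=a+c+k$.

Conversely, let $\E$ be $0$-regular and not big. If $n=1$, then $X$ is a line and $\E$ is trivial. Let $n\ge2$. Then $F=X$ is a leaf, so it is a linear space or a quadric by Proposition \ref{main}. If $k\ge2$, restricting \eqref{tz} to a plane $P$ in a general fiber gives
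\begin{equation}\label{k2}
\theta_2\cdot P=\tfrac{k+1}2.
\end{equation}

\noindent\textbf{Case (A)}: $X=\P^n$.

Let $\M$ be the kernel of $H^0(\E)\otimes\O\to\E$. It is $1$-regular and has no sections. Its inclusion factors through $H^0(\M^*)^*\otimes\O$. Hence $\E$ is a quotient of $\E_0\oplus\O^{\oplus j}$ by a trivial subbundle, where $\E_0$ is the cokernel of $\M\to H^0(\M^*)^*\otimes\O$.

If $k\ge2$, or if $k=\mu=1$, then $\ch_2(\E)=-a/2$ by \eqref{k2} or \eqref{I}. Lemma \ref{split} gives $\M=\O(-1)^{\oplus a}$, and we are in case (i). Otherwise $k=1$, $a=n-1$ and $\mu\ge2$. By Lemma \ref{rk2} if $r=2$, and by Lemma \ref{key} with $\kappa=0$ if $r\ge3$, either $b=1$ or $\mu=2$.

\begin{claim}
If $b=1$, we are in case (ii).
\end{claim}
\begin{proof}
We can assume that $\E$ has no trivial summand, so that no fiber equals $X$. Suppose that $\Pi=\P^s$ is a fiber with $2\le s<n$. The surjection $\M_{|\Pi}\to N^*_{\Pi/X}=\O(-1)^{\oplus(n-s)}$ splits, because $\M(1)$ is globally generated. Its kernel is the kernel of $\O^{\oplus(w-1)}\to\N$. So $\N$ is a non-big $0$-regular bundle on $\P^s$ with $c_1=s-1$. Applying \eqref{mus} to $\N$ and using \eqref{onpi}, we get $n-1=\mu\le s-1$, a contradiction. Thus $J=\emptyset$ and $\psi:\Omega(2)\to\E$ is surjective. Its kernel $\mathcal R$ has $c_1=\ch_2=0$ by \eqref{I}.

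Let $L=\varphi^{-1}(y)$. We show that $H^0(\mathcal R_{|L}(-1))=0$. Such a section is a linear form $\lambda$ vanishing on $L$ and on all special lines that meet $L$. As a section of $\F$, it vanishes on $P_x$ for all $x\in L$. Consider the sequence
$$0\to T_{\pi|L}\to T_yY\otimes\O_L\to N_{L/X}=\O_L(1)^{\oplus(n-1)}\to0.$$
It shows that the spaces $T_yP_x$ span $T_yY$, so the derivative of $\lambda$ at $y$ is zero. Since $T_yY$ generates $N_{L/X}$, we get $\lambda=0$.

Hence $\mathcal R_{|L}$ is trivial. On a plane containing $L$, Riemann--Roch gives $H^1(\mathcal R(-1))=0$. As in the proof of Lemma \ref{split}, $\mathcal R$ splits, so it is trivial.
\end{proof}

\begin{claim}
If $\mu=2$ and $b\ge2$, we are in case (iii).
\end{claim}
\begin{proof}
Here $n=2b+1$. On every plane $P$ we have $h^0(\E_{|P}(-1))=1$, hence $h^0(\E_{|P}(-2))=0$. So $H^1_*(\M_{|P})$ has length one.

We show by induction on $q$ that on every linear $\P^q$ the total intermediate cohomology of $\M$ has length one and lies in $H^1_*$ or $H^{q-1}_*$. Let $n_i$ be the length of the kernel of a linear form on the finite length module $H^i_*(\M_{|\P^q})$. It is also the length of the cokernel. On the corresponding hyperplane, the total intermediate cohomology has length
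$$n_1+2n_2+\dots+2n_{q-2}+n_{q-1}=1.$$
So only one module is nonzero, it has $i=1$ or $i=q-1$, and every nonzero linear form has one-dimensional kernel on it. Its graded pieces are then one-dimensional, so some linear form kills the lowest one. Therefore it has length one.

By Horrocks' correspondence \cite{h}, $\M$ is a sum of line bundles and one twist of $\Omega$ or $T$. The splitting type on lines leaves $\Omega(1)$ and $T(-2)$. The first gives $H^0(\E(-1))\ne0$, which would make $\E$ big. Since $c_1(\M)=1-n$ and $H^0(\M)=0$, we get $\M=T(-2)$ and $\E_0=\Lambda^2(T(-1))$.
\end{proof}

\noindent\textbf{Case (B)}: $X=Q_n$, $n\ge3$.

Suppose first that $H^0(\E_{|\Sigma}(-1))=0$. Then $\E(-1)$ has no cohomology on general linear sections of dimension at least $2$. By the restriction sequences, $\E(-t)$ has no cohomology for $1\le t\le n-1$, and $\E(-n)$ has only $H^{n-1}(\E(-n))\cong H^1(\E^*)^*$. By Serre duality, the middle term of the universal extension
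$$0\to H^1(\E^*)^*\otimes\O\to\widetilde\E\to\E\to0$$
is Ulrich. It has the same Segre classes as $\E$, so it is not big. By \cite[Thm.~1]{lms2}, the non-big Ulrich bundles on $Q_n$, $n\ge3$, are exactly those in (iv1)--(iv4).

Suppose now that $H^0(\E_{|\Sigma}(-1))\ne0$. Let $F=Q_m$, $m=a+2\ge3$, be a general linear section with $k=1$. Here $c=\kappa=1$, so \eqref{I} and \eqref{RR} give $\mu_\Sigma>a/2$.

\begin{claim}
$m\ne4$.
\end{claim}
\begin{proof}
Let $m=4$, so that $a=2$. Lemma \ref{rk2}(ii) and (iii) exclude $r=2$. Each line lies in one plane of each family, and this gives two nonconstant maps $Y^\circ\to\P^3$. They are defined by positive multiples of $\xi$, so they induce nonconstant maps $P_x\dashrightarrow\P^1$. As $r\ge3$, both have base points, and these give fibers of $\varphi$ that are planes of the two families. Hence $\mu_\Sigma=1=a/2$, a contradiction.
\end{proof}

So $H^4(F)=\Q H^2$, and $\mu>a/2$ means that $b=1$. If $r=2$, Lemma \ref{rk2} gives $m=5$ and $c_2(E)=3H^2$. If $r\ge3$, then $a\ge2$ by \eqref{RR}, and Lemma \ref{key} leaves only $m=6$. In both cases $X=F$, since otherwise \eqref{k2} would give $\mu=1$ on $F$.

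On $Q_5$, the bundle $\E(-2)$ has $c_1=-1$ and $c_2=1$, and it has no sections because $\E$ is not big. So it is stable, and it is a Cayley bundle by definition \cite{o}. This is case (v).

On $Q_6$ we have $\mu=4$, so no fiber is a plane. For a fiber $\P^3$, non-bigness of $\N$ gives $4c_2(\N)=8+c_3(\N)\ge8$, hence $\mu\le2$ by \eqref{onpi}. Therefore $J=\emptyset$, and $\psi^*$ embeds $\E^*(2)$ in $T_X$ as a subbundle of directions of lines. The Euler sequence then gives an isotropic subbundle $\U\subset\O^{\oplus8}$ with
$$0\to\O(-1)\to\U\to\E^*(1)\to0.$$
So $r=3$ and $c_1(\U^*)=2H$. The classifying map from $X$ to the quadric $Q_6$ parametrizing one family of $3$-planes pulls back $\O(1)$ to $\O(1)$, so it is an isomorphism. By triality $\U^*$ is a spinor bundle, and we are in case (vi).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
A big bundle is big on the general fiber of a fibration. Together with Lemma \ref{leaf}, this proves the first assertion. Since a leaf is a union of $\E$-fibers, $\E$ and $\E_{|F}$ have the same $k$.

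Theorem \ref{A} gives (b)$\Rightarrow$(a), the implication (a)$\Rightarrow$(d) is clear, and Lemma \ref{reg}(i) gives (d)$\Rightarrow$(c).

Assume (c). If $m=1$, then $F$ is a line. If $m\ge2$, a general surface section misses $\Delta(F)$, so $F$ is a linear space or a quadric by Lemma \ref{reg}(ii) and Proposition \ref{main}. If $F$ is linear, (b) follows from Lemma \ref{reg}. If $F$ is a quadric, the same lemma shows that $\Delta(F)$ is finite and that $\E$ is $0$-regular on a general hyperplane section of $F$. The restriction sequences then give $H^i(\E_{|F}(-i))=0$ for $i\ge2$. Finally $H^1(\E_{|F}(-1))=H^1(Z,\xi-h)=0$ by Kodaira vanishing, since $\xi-h-K_Z=(r+1)\xi+kh$ is ample.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
One direction is clear. Let $\E$ be non-big, and embed $X$ by the complete linear system. All special lines are numerically equivalent. In a rational homogeneous space, the class of a line is that of a Schubert curve, so it defines an elementary contraction. In a Segre product, a line moves in only one factor. In both cases the special lines lie in the fibers of a morphism $g:X\to B'$ whose fibers have Picard number one. They connect each fiber, so $F$ is a fiber of $g$. Moreover $H-g^*A$ is globally generated for a very ample $A$ on $B'$, so $F$ is cut out in $X$ by linear forms. Now apply Theorem \ref{B}.
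\end{proof}

\section{Examples}

\begin{example}[the bundles in Theorem \ref{A}]\label{ex1}
The bundle $\mathcal C(2)$ is irreducible and homogeneous under $G_2$. If we view $Q_6$ as the variety of planes in $Q_5$, with universal subbundle $U$, then $\K\cong\Lambda^2U^*$. By Bott's theorem, the twist $\E_0(-t)$ has no cohomology exactly for the following values of $t$:
$$\begin{array}{|l|l||l|l|}\hline
\O_{\P^m}&\{1,\dots,m\}&\Lambda^2(T_{\P^m}(-1))&\{1,\dots,m+1\}\setminus\{m-1\}\\
T_{\P^m}(-1)&\{1,\dots,m+1\}\setminus\{m\}&\mathcal C(2)&\{1,3,4,5,7\}\\
\Omega_{\P^m}(2)&\{1,\dots,m+1\}\setminus\{2\}&\K&\{1,3,4,5,6,7\}\\ \hline
\end{array}$$
For an omitted value $t\ge1$, the cohomology lies in degree less than $t$. So these bundles are $0$-regular.

They give non-big bundles for the following reasons. The Segre polynomial of $T(-1)^{\oplus a}$ has degree $a$. The tautological maps of $\Omega(2)$ and $\K$ are $\P^1$-bundles over the varieties of lines in $\P^m$ and in $Q_5$. The fibers for $\Lambda^2(T(-1))$ are the kernels of skew forms on $\C^{m+1}$, and these have even dimension when $m$ is odd. For $\mathcal C(2)$ we have $c_1^2=3c_2$, so the fifth Segre class vanishes. For the spinor bundles see \cite[Thm.~1]{lms2}.

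Adding trivial summands or dividing by a trivial subbundle does not change the Segre classes. The latter also preserves $0$-regularity, since $\O$ is $1$-regular on linear spaces and quadrics.
\end{example}

\begin{example}[every case occurs in Theorem \ref{B}]\label{ex2}
Let $(F,\E_0)$ be an entry of the table in Example \ref{ex1}, other than $\mathcal C(2)$, and let $t$ be the one value in $\{1,\dots,\dim F+1\}$ that is omitted. By the K\"unneth formula, $\E_0\boxtimes\O_{\P^1}(t-1)$ is Ulrich on the Segre product $F\times\P^1$. Taking direct sums we obtain cases (i)--(iii) and (vi). Similarly $\mathcal C(2)\boxtimes\O(1)\boxtimes\O(5)$ is Ulrich on $Q_5\times\P^1\times\P^1$. None of these bundles is big.
\end{example}

\end{document}
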